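\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Vol}[2]{\|{#2}\|_{#1}}
\newcommand{\D}{\mathcal{D}_{p,d}}
\newcommand{\diff}{\,\mathrm{d}}

\title{Distortion of Voronoi Paths and Scapes\\ from the Binomial Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Edelsbrunner and Nikitenko proved that replacing a $p$-dimensional rectifiable set in $\R^d$ by its Voronoi scape multiplies the volume by $\binom{d/2}{p/2}$ on average. We give a short proof, in which the contribution of the mosaic is read off as a coefficient of $(1+t)^d$. It needs only one of their $d+1$ regularity conditions, and it extends their formula for the expected volume from Poisson to all stationary and isotropic point processes.
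\end{abstract}

\section{Introduction}
\label{sec:1}

Let $A \subseteq \R^d$ be locally finite and let $\Omega \subseteq \R^d$ be $p$-dimensional. Each time $\Omega$ crosses a $(d-p)$-cell of the Voronoi tessellation of $A$, we record the dual Delaunay $p$-cell. The resulting multiset is the \emph{Voronoi scape} of $\Omega$, also called its \emph{Voronoi path} if $p=1$. Dividing its volume by that of $\Omega$ gives the \emph{distortion}.

\smallskip
For a line segment and a stationary Poisson point process, \cite{BTZ00} finds the expected distortion $4/\pi$ in the plane, and \cite{dCDe18} determines its growth with the dimension. Edelsbrunner and Nikitenko \cite{EN20} settle all $p$ and $d$. Writing $\nu_k = \pi^{k/2}/\Gamma(\frac k2+1)$ for the volume of the unit $k$-ball, their answer is
\begin{align}
  \D = \binom{d/2}{p/2}
     = \frac{\Gamma(\frac d2+1)}{\Gamma(\frac p2+1)\,\Gamma(\frac{d-p}{2}+1)}
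     = \frac{\nu_p\,\nu_{d-p}}{\nu_d}.
  \label{eqn:D}
\end{align}
This is the average distortion over rigid motions of $\Omega$ if $A$ has a property they call \emph{mixed regularity}, and it is the expected distortion if $A$ is a stationary Poisson point process. The Crofton formula reduces both claims to showing that the products of the volumes of the Delaunay $p$-cells and their duals add up to $\binom dp$ per unit volume of space. To show this, \cite{EN20} tiles the product of $\R^d$ with a Grassmannian, verifies the tiling through weighted Delaunay mosaics of slices, and measures the tiles by computing the second moment of a random projection. The Poisson case requires in addition an estimate for the boundary tiles, adapted from \cite{ENR17}.

\smallskip
We keep the reduction by the Crofton formula and replace the rest by an argument in $\R^d$. Add to every Voronoi cell $t$ times its dual Delaunay cell. These Minkowski sums partition space, and those that originate in a large ball fill approximately the ball of $1+t$ times the radius. Since the volume of a sum with a Delaunay $p$-cell is proportional to $t^p$, the density in question is the coefficient of $t^p$ in $(1+t)^d$. For a stationary process, the comparison is exact in expectation, so no estimate of large cells is needed.

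The partition is not new. Up to scale, it is the \emph{mixed complex} of \cite{Ede99}, whose case $t=1$ is used in \cite{EN20} to interpret the products of volumes. We construct it as a proximal map in the sense of Moreau \cite{Mor65}, and the resulting polynomial is a piecewise linear instance of the Steiner formula for convex functions; see Colesanti and Hug \cite{CoHu00}. We prove both facts from scratch. Besides textbook properties of convex functions and Voronoi tessellations, the only result we quote is the Crofton formula.

\medskip \noindent \textbf{Outline.}
Section~\ref{sec:2} constructs the partition and its polynomial. Section~\ref{sec:3} shows that mixed regularity rules out large holes in $A$. Section~\ref{sec:4} compares coefficients. Section~\ref{sec:5} deduces the average and the expected distortion. Section~\ref{sec:6} closes with remarks.

\section{Mixed Cells}
\label{sec:2}

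We write $\Vol{k}{\cdot}$ for $k$-dimensional Hausdorff measure, which counts points if $k=0$, and $B(R)$ for the closed ball of radius $R$ around the origin. Let $A \subseteq \R^d$ be non-empty and locally finite. For $v \in \R^d$, let $\delta(v)$ be the distance from $v$ to $A$, and let $\gamma_v$ be the convex hull of the points of $A$ at this distance. The polytopes $\gamma_v$ are the \emph{Delaunay cells}, and the \emph{Voronoi cell} dual to a Delaunay cell $\gamma$ is $\gamma^* = \{ v \mid \gamma_v = \gamma \}$. With this convention, the Voronoi cells are relatively open and partition $\R^d$. Only finitely many of them meet a given ball, and dual cells span orthogonal planes of complementary dimensions. We do not assume general position.

The quantity to be computed is the finite sum
\begin{align}
  M_p(R) = \sum\nolimits_{\dim \gamma = p} \Vol{p}{\gamma} \, \Vol{d-p}{\gamma^* \cap B(R)} .
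\end{align}
We treat all values of $p$ at once.

\begin{lemma}[Volume Polynomial]
\label{lem:polynomial}
Let $t>0$. For every $x \in \R^d$, there is a unique point $v = \varphi_t(x)$ such that
\begin{align}
  (1+t)\,x \in v + t \gamma_v .
  \label{eqn:phi}
\end{align}
It satisfies $\|x-v\| \leq \delta(v)$. Moreover,
\begin{align}
  \sum\nolimits_{p=0}^d M_p(R)\, t^p = (1+t)^d \, \Vol{d}{\varphi_t^{-1}(B(R))} .
  \label{eqn:polynomial}
\end{align}
\end{lemma}

\begin{proof}
Consider the convex function
\[
  f(v) = \max_{a \in A} \left( \langle v,a \rangle - \tfrac12 \|a\|^2 \right)
       = \tfrac12 \|v\|^2 - \tfrac12 \delta(v)^2 .
\]
Locally, it is the maximum of finitely many affine functions, and those that attain the maximum at $v$ belong to the points of $A$ nearest to $v$. The subdifferential of $f$ at $v$ is the convex hull of their gradients, which is $\gamma_v$. Thus \eqref{eqn:phi} says that $0$ is a subgradient at $v$ of
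\[
  h(v) = \tfrac12 \|v-(1+t)x\|^2 + t f(v),
\]
or, equivalently, that $v$ minimizes $h$. The function $h$ is strictly convex, and it tends to infinity with $\|v\|$ because $f$ is bounded from below by an affine function. It therefore has exactly one minimizer. By \eqref{eqn:phi}, $x$ lies on a line segment from $v$ to a point of $\gamma_v$, so $\|x-v\| \leq \delta(v)$.

By the uniqueness of $v$, the set $(1+t)\,\varphi_t^{-1}(B(R))$ is the disjoint union of the sets $(\gamma^* \cap B(R)) + t\gamma$, over all Delaunay cells $\gamma$. By orthogonality, such a set has volume $t^p \Vol{p}{\gamma} \Vol{d-p}{\gamma^* \cap B(R)}$, in which $p = \dim \gamma$. Adding the volumes gives \eqref{eqn:polynomial}.
\end{proof}

\section{Regularity and Holes}
\label{sec:3}

In \cite{EN20}, the \emph{tile} of a Delaunay $p$-cell $\gamma$ consists of the pairs $(x,L)$ of a point and a $p$-dimensional linear subspace such that $L+x$ meets the closure of $\gamma^*$ and the orthogonal projection of $\gamma$ to $L+x$ contains $x$. \emph{Mixed regularity} asks, for each $0 \leq p \leq d$, that the tiles with points $x$ both inside and outside $B(R)$ have total measure $o(R^d)$.

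We use only $p=0$. In this case $L = \{0\}$, and the tile of $a \in A$ is just its closed Voronoi domain. Let $\beta(R)$ be the total volume of the Voronoi domains that have points both inside and outside $B(R)$. Mixed regularity thus includes the condition
\begin{align}
  \beta(R) = o(R^d) .
  \label{eqn:regular}
\end{align}

\begin{lemma}[Small Holes]
\label{lem:holes}
If $A$ satisfies \eqref{eqn:regular}, then $\delta(x) = o(\|x\|)$ as $\|x\| \to \infty$.
\end{lemma}

\begin{proof}
Otherwise, there are $\varepsilon>0$ and points $x$ of arbitrarily large norm with $\delta(x) \geq 5r$, in which $r = \varepsilon \|x\|$. Let $\|y-x\| \leq r$ and let $a \in A$ be nearest to $y$. Since $\|y-a\| \geq 4r$, the domain of $a$ contains a line segment of length $4r$ that starts at $y$. Let $m$ be its midpoint. By the parallelogram law, one of the endpoints has squared norm at least $\|m\|^2 + 4r^2$. Setting $k = \lfloor \|m\|^2/r^2 \rfloor + 1$, we see that $m$ is inside and this endpoint is outside $B(r\sqrt{k})$. Furthermore, $\|m\| \leq \|x\|+3r$, so $k \leq K = (1/\varepsilon+3)^2+1$.

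Hence, every point of the ball with center $x$ and radius $r$ lies in a domain counted by $\beta(r\sqrt{k})$ for some integer $1 \leq k \leq K$. Since $K$ does not depend on $x$, we get $\nu_d r^d \leq \sum_{1 \leq k \leq K} \beta(r\sqrt{k}) = o(r^d)$, which is a contradiction.
\end{proof}

\section{Comparing Coefficients}
\label{sec:4}

It remains to see that the last factor in \eqref{eqn:polynomial} may be replaced by the volume of $B(R)$. By a \emph{point process} we mean a random locally finite set that is almost surely non-empty. It is \emph{stationary} if its distribution is invariant under translations, and \emph{isotropic} if its distribution is invariant under rotations.

\begin{lemma}[Binomial Density]
\label{lem:density}
Let $0 \leq p \leq d$.
\begin{enumerate}
  \item If $A$ satisfies \eqref{eqn:regular}, then $M_p(R) / (\nu_d R^d) \to \binom dp$ as $R \to \infty$.
  \item If $A$ is a stationary point process, then $\E[M_p(R)] / (\nu_d R^d) = \binom dp$ for every $R>0$.
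\end{enumerate}
\end{lemma}

\begin{proof}
Fix $t>0$. In the first case, let $0<\varepsilon<1$. By Lemma~\ref{lem:holes}, there is a constant $C$ such that $\delta(v) \leq \varepsilon\|v\| + C$ for all $v$. For $v = \varphi_t(x)$, we thus have $\|x-v\| \leq \varepsilon\|v\|+C$, which implies
\[
  B((1-\varepsilon)R - C) \subseteq \varphi_t^{-1}(B(R)) \subseteq B((1+\varepsilon)R + C)
\]
for large $R$. Since $\varepsilon$ is arbitrary, \eqref{eqn:polynomial} gives $\sum_p t^p M_p(R)/(\nu_d R^d) \to (1+t)^d$. The coefficients of a polynomial of degree at most $d$ are fixed linear combinations of its values at $t = 1, 2, \ldots, d+1$, so they converge as well.

In the second case, note that \eqref{eqn:phi} is preserved if we translate $A$, $x$, and $v$ by the same vector. Hence $\varphi_t(x)$ has the same distribution as $x + \varphi_t(0)$, and Fubini's theorem gives
\[
  \E \big[ \Vol{d}{\varphi_t^{-1}(B(R))} \big]
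  = \int_{\R^d} \mathbb{P}[\, x + \varphi_t(0) \in B(R) \,] \diff x
  = \E \big[ \Vol{d}{B(R) - \varphi_t(0)} \big]
  = \nu_d R^d .
\]
Taking expectations in \eqref{eqn:polynomial}, we get $\sum_p \E[M_p(R)]\, t^p = (1+t)^d \nu_d R^d$ for all $t>0$. The terms on the left are non-negative and therefore finite, and we compare coefficients.
\end{proof}

\section{Average and Expected Distortion}
\label{sec:5}

Let $0 \leq p \leq d$, and let $\Omega \subseteq \R^d$ be a \emph{$p$-dimensional rectifiable set}: a non-empty bounded Borel set with $\Vol{p}{\Omega} < \infty$ that is covered, up to $p$-dimensional measure zero, by countably many Lipschitz images of $\R^p$. Counting cells with multiplicity, the $p$-dimensional volume of its Voronoi scape is
\begin{align}
  S(\Omega) = \sum\nolimits_{\dim \gamma = p} \Vol{p}{\gamma} \; \#(\Omega \cap \gamma^*) .
  \label{eqn:scape}
\end{align}
We write a rigid motion as $g(w) = \rho w + x$, and we let $\mathrm{d}g$ be the product of the uniform probability measure on the rotations, $\rho$, and the Lebesgue measure on the translations, $x$. The Crofton formula asserts that, for every $(d-p)$-dimensional linear subspace $Q$,
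\begin{align}
  \int_{\rho} \int_{y \in Q^\perp} \#((\rho\Omega + y) \cap Q) \diff y \diff \rho = c\, \Vol{p}{\Omega},
  \qquad \text{with} \quad
  c = \frac{p!\,\nu_p \, (d-p)!\,\nu_{d-p}}{d!\,\nu_d} ;
  \label{eqn:crofton}
\end{align}
see \cite[3.2.26]{Fed69} for rectifiable sets and \cite[Section 5.1]{ScWe08} for this form of the constant. By \eqref{eqn:D}, we have $c \binom dp = \D$. As in \cite{EN20}, we pass from a plane to a part of it, which gives a case of the classical formula of Poincar\'e.

\begin{lemma}[Crossings]
\label{lem:crossings}
Every Borel subset $P$ of a $(d-p)$-plane satisfies
\[
  \int \#(g\Omega \cap P) \diff g = c\, \Vol{p}{\Omega} \, \Vol{d-p}{P} .
\]
\end{lemma}

\begin{proof}
After a translation, the plane is a linear subspace, $Q$. Split $x = y+z$ with $y \in Q^\perp$ and $z \in Q$. For fixed $\rho$ and $y$, the integrand counts the points $w \in (\rho\Omega+y) \cap Q$ with $w+z \in P$. Each $w$ contributes $\Vol{d-p}{P}$ to the integral over $z$. Now integrate over $y$ and $\rho$ using \eqref{eqn:crofton}.
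\end{proof}

In particular, almost every copy of $\Omega$ misses the relative boundaries of all Voronoi $(d-p)$-cells. By Fubini's theorem and invariance, a fixed $\Omega$ almost surely does the same if $A$ is stationary and isotropic. It is thus immaterial whether the cells in \eqref{eqn:scape} are taken to be open or closed. We now obtain \cite[Theorem 6.1]{EN20}.

\begin{theorem}[Average Volume]
\label{thm:average}
Suppose $A \subseteq \R^d$ has the mixed regularity property, or just satisfies \eqref{eqn:regular}. For a $p$-dimensional rectifiable set $\Omega$, let $G(R)$ be the set of rigid motions $g$ with $g\Omega \subseteq B(R)$, and let $\|G(R)\|$ be its measure. Then
\[
  \lim_{R \to \infty} \frac{1}{\|G(R)\|} \int_{G(R)} S(g\Omega) \diff g = \D \, \Vol{p}{\Omega} .
\]
\end{theorem}

\begin{proof}
Choose $s$ such that $\Omega \subseteq B(s)$, and let $R>2s$. A motion with translation vector $x$ belongs to $G(R)$ if $\|x\| \leq R-s$, and only if $\|x\| \leq R+s$. Hence $\|G(R)\| = (1+o(1))\,\nu_d R^d$. Every copy of $\Omega$ that meets $B(R-2s)$ is contained in $B(R)$, so
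\[
  S(g\Omega \cap B(R-2s)) \;\leq\; \mathbf{1}_{g \in G(R)} \, S(g\Omega) \;\leq\; S(g\Omega \cap B(R)) .
\]
We integrate over $g$ and apply Lemma~\ref{lem:crossings} to the sets $\gamma^* \cap B(R-2s)$ and $\gamma^* \cap B(R)$:
\begin{align}
  c\, \Vol{p}{\Omega} \, M_p(R-2s) \;\leq\; \int_{G(R)} S(g\Omega) \diff g \;\leq\; c\, \Vol{p}{\Omega} \, M_p(R) .
  \label{eqn:sandwich}
\end{align}
Divide by $\|G(R)\|$. By the first part of Lemma~\ref{lem:density}, both bounds converge to $c \binom dp \Vol{p}{\Omega} = \D \Vol{p}{\Omega}$.
\end{proof}

The inequalities \eqref{eqn:sandwich} hold for every non-empty locally finite set, regular or not. They therefore also yield the probabilistic statement, whose Poisson case is \cite[Theorem 6.2]{EN20}.

\begin{theorem}[Expected Volume]
\label{thm:expected}
Suppose $A$ is a stationary and isotropic point process in $\R^d$, for example a stationary Poisson point process of positive intensity. Then $\E[S(\Omega)] = \D \Vol{p}{\Omega}$ for every $p$-dimensional rectifiable set $\Omega$.
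\end{theorem}

\begin{proof}
By invariance, $\E[S(g\Omega)] = \E[S(\Omega)]$ for every $g$, so the middle term of \eqref{eqn:sandwich} has expectation $\|G(R)\| \, \E[S(\Omega)]$. By the second part of Lemma~\ref{lem:density}, the outer terms have expectations $\D \Vol{p}{\Omega}\, \nu_d (R-2s)^d$ and $\D \Vol{p}{\Omega}\, \nu_d R^d$. Divide by $\|G(R)\|$ and let $R$ go to infinity.
\end{proof}

\section{Discussion}
\label{sec:6}

The proof splits the distortion into the Crofton constant, which accounts for the motion of $\Omega$, and the coefficient $\binom dp$, which accounts for the mosaic. The latter is easy to see if every Delaunay cell contains its circumcenter in its relative interior. For each $p$, the convex hulls of $\gamma \cup \gamma^*$ then tile space and have volume $\Vol{p}{\gamma} \Vol{d-p}{\gamma^*} / \binom dp$; these are the support volumes of discrete exterior calculus \cite{Hir03}. In a general mosaic the convex hulls can overlap, whereas the sums $\gamma^* + t\gamma$ never do.

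\smallskip
The argument also gives a rate. If $\delta$ is bounded, we may take $\varepsilon = 0$ in the proof of Lemma~\ref{lem:density}, and the error in Theorem~\ref{thm:average} is $O(1/R)$. Finally, the conclusion of Lemma~\ref{lem:holes} implies the third sufficient condition for mixed regularity listed in \cite[Lemma 4.2]{EN20}: for large $R$, use balls of radius $1+\max_{x \in B(2R)} \delta(x)$. Combined with that lemma, which our proofs do not use, this shows that mixed regularity is equivalent to $\delta(x) = o(\|x\|)$.

\end{document}
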